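\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}

\begin{document}

\title{Time-periodic vacuum universes and closed Einstein spacetimes\\ via twisting null congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spatially closed, time-periodic solution of the vacuum Einstein equations with cosmological constant $\Lambda\le 0$ must be flat. We show that for $\Lambda>0$ such a solution need not be stationary, even locally. The metric is written along a twisting null congruence, in terms of a homogeneous CR structure which is allowed to change along the rays, and the field equations become a system of ODEs. A rapid oscillation of the CR structure supplies a pulse of shear that cancels the defocusing caused by the twist. This results in infinitely many locally inequivalent, real-analytic, geodesically complete, time-periodic vacuum metrics on $\mathbb R\times S^3$, none of which has a timelike Killing vector on any open set. A further periodic solution, in which the three scale factors trade places cyclically, is found by a shooting argument.

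In addition, the same solutions determine closed Lorentzian Einstein 4-manifolds with $\Lambda<0$. Among dimensions $n\ge3$, this is the only one in which spaces of constant curvature and their products provide no such example.
\end{abstract}

\section{Introduction}

Whether a gravitational field without sources can repeat itself in time, without being stationary, is a question that goes back at least to Papapetrou \cite{Pap}. For isolated systems, the work of Gibbons and Stewart \cite{GS}, of Bi\v c\'ak, Scholtz and Tod \cite{BST}, and of Alexakis and Schlue \cite{AS} shows that periodicity forces stationarity near infinity. With anti-de Sitter boundary conditions, periodic ``geons'' have been constructed in perturbation theory \cite{DHS}. Our concern is with closed universes. By an Einstein space we mean a Lorentzian manifold with $R_{ab}=\Lambda g_{ab}$, of dimension four unless stated otherwise. We call it a time-periodic universe if it has the form $\mathbb R\times S$, with compact spacelike Cauchy surfaces $\{t\}\times S$, and is invariant under a translation of $t$, possibly combined with a diffeomorphism of $S$. For $\Lambda\le0$ the timelike convergence condition holds, and the matter is settled by Galloway's splitting theorem \cite{Gal}, which followed work of Avez \cite{Avez} and Tipler \cite{Tip}. A time-periodic universe is then a metric product, and hence flat.

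These arguments say nothing when $\Lambda>0$. In that case Wald \cite{Wald} proved that expanding homogeneous models approach de Sitter space, except possibly those of Bianchi type IX whose spatial curvature is large compared with $\Lambda$. If dust is added, type IX contains Einstein's static universe and periodic oscillations about it \cite{OSS}, but in vacuum there is no such equilibrium to perturb. Vacuum solutions with several bounces have been found numerically by Bramberger and Lehners \cite{BL}. One can also make the ultracold limit of the Kerr--de Sitter metric \cite{BM} periodic by identifications, but the result is stationary near each of its points (see Appendix B). To our knowledge it has remained open whether any time-periodic vacuum universe is truly dynamical.

A related question asks which closed manifolds carry Lorentzian Einstein metrics with $\Lambda<0$. Compact quotients of anti-de Sitter space give examples in dimension three, and their products with hyperbolic manifolds give examples in every dimension from five on. In dimension four the Gauss--Bonnet theorem excludes constant negative curvature \cite{Kul}, and we know of no earlier example of any kind.

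Our approach to both questions resembles the method that Zhang and Finley \cite{ZF}, building on Hill, Lewandowski and Nurowski \cite{HLN}, applied to twisting type N spaces. One writes the metric along a twisting null congruence in terms of CR data, and imposes enough symmetry to leave autonomous ODEs. New solutions are then sought as deformations of explicit ones, and are told apart by invariants. Their congruences are shearfree, which turns out to be incompatible with periodicity; here the CR structure varies along the rays. The radius $b$ of a bundle of rays then obeys
\begin{equation}\label{intro}
 b_{rr}=\frac{1}{4b^3}\left(1-\frac{E}{C^2}\right),
\end{equation}
where $r$ is an affine parameter, $\sqrt C$ is the scale factor in the spatial direction of the rays, and $E/C^2$ is the squared ratio of shear to twist. Near a degenerate horizon of a shearfree solution $C$ is very small. There an arbitrarily small $E$ can reverse the sign of $b_r$, and the solution can start over.

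In this way we prove that \emph{for every $\Lambda>0$ there are infinitely many time-periodic vacuum universes with no timelike Killing vector on any open set} (Theorem 4), and that \emph{for every $\Lambda\neq0$ there are infinitely many closed Einstein spaces, no two of them locally isometric} (Theorem 5). No step relies on numerical computation.

Two ideas are borrowed. That high-frequency waves act as an effective source is due to Brill and Hartle \cite{BH} and Isaacson \cite{Isa}; our pulse is a homogeneous instance of the null dust shells of Luk and Rodnianski \cite{LR}. The use of reversing symmetries to find periodic orbits near a homoclinic one is familiar from Devaney \cite{Dev}. We need none of the theorems in those papers.

\section{CR structures and the reduction to ODEs}

A shearfree geodesic null congruence induces a CR structure on its space of rays. When the congruence twists, the Einstein equations force a conformal factor $\cos^{-2}$ of a suitable parameter along the rays \cite{HLN,ZF}. The pole of this factor is an obstruction to compactness, which can be stated as follows.

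\medskip\noindent\textbf{Proposition 1} A closed Einstein space has no smooth shearfree geodesic null congruence whose twist is nowhere zero.

\emph{Proof:} After passing to a finite cover, we can scale the tangent field $k$ so that its complex divergence $\rho$ has $\mathrm{Im}\,\rho=1$. The Sachs equation \cite{SKMHH} reads $k(\rho)=\rho^2+f\rho$, where the real function $f$ accounts for the non-affine scaling. Its imaginary part gives $f=-2\,\mathrm{Re}\,\rho$. Its real part then gives $k(\mathrm{Re}\,\rho)=-1-(\mathrm{Re}\,\rho)^2$, which is impossible at a maximum of $\mathrm{Re}\,\rho$.

\medskip
We therefore choose an ansatz with room for shear. Let $\sigma_i$ be left-invariant 1-forms on $SU(2)=S^3$, with $\rmd\sigma_1=\sigma_2\wedge\sigma_3$ and cyclic permutations, and let $e_i$ be the dual frame. Consider the Bianchi IX metrics
\begin{equation}\label{metric}
 \mathbf g=-\rmd t^2+A_1\sigma_1^2+A_2\sigma_2^2+A_3\sigma_3^2,\qquad A_i=a_i^2=\rme^{x_i(t)} .
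\end{equation}
Put $V=a_1a_2a_3$ and $\rmd t=V\rmd\tau$. A dot denotes $\rmd/\rmd t$ and a prime $\rmd/\rmd\tau$. In the obvious orthonormal frame the Ricci tensor is diagonal, with (cf.\ \cite{BKL})
\[
 2V^2R_{11}=x_1''+A_1^2-(A_2-A_3)^2,\qquad 4V^2G_{00}=\sum_{i<j}x_i'x_j'-U,
\]
where $U=\sum_iA_i^2-2\sum_{i<j}A_iA_j$. The Einstein equations are thus equivalent to
\begin{gather}
 x_1''=(A_2-A_3)^2-A_1^2+2\Lambda V^2\quad\text{and cyclic permutations},\label{evol}\\
 x_1'x_2'+x_2'x_3'+x_3'x_1'=U+4\Lambda V^2.\label{con}
\end{gather}
By (\ref{evol}), $x_2''+x_3''$ is the partial derivative of the right side of (\ref{con}) with respect to $x_1$, and cyclically. Hence (\ref{con}) is preserved by the evolution. All solutions are real analytic, and a constant rescaling of $\mathbf g$ changes $\Lambda$ by any positive factor.

Let $\{i,j,l\}=\{1,2,3\}$. We say that a solution has a \emph{mirror point of type $(ij)$} at a time when
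\[
 x_i=x_j,\qquad x_i'+x_j'=0,\qquad x_l'=0 .
\]

\noindent\textbf{Proposition 2} A solution on $0\le\tau\le T$, $T>0$, with mirror points at both ends extends to a solution on $\mathbb R$ which is periodic in $\tau$ and in $t$.

\emph{Proof:} The equations are invariant under permutations of the $x_i$ and under reflections of $\tau$. Let $S_0$ and $S_T$ be the transpositions given by the types of the two mirror points. The formulas $x(-\tau)=S_0x(\tau)$ and $x(2T-\tau)=S_Tx(\tau)$ continue the solution with matching values and first derivatives. Repeating the reflections extends it to $\mathbb R$, with
\begin{equation}\label{shift}
 x(\tau+2T)=S_TS_0\,x(\tau).
\end{equation}
So $6T$ is a period. Since $V$ is positive and periodic, $t$ also ranges over $\mathbb R$, and the $A_i$ are periodic in $t$.

\medskip
To bring out the CR geometry we single out the third axis, and define
\[
 B=b^2=a_1a_2,\qquad C=A_3,\qquad Y=BC,\qquad \delta=\tfrac12(x_2-x_1),\qquad \rmd r=a_3\,\rmd t=Y\rmd\tau .
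\]
Then (\ref{metric}) takes the form
\begin{equation}\label{null}
 \mathbf g=b^2\mu\bar\mu+\lambda\,(2\,\rmd r+C\lambda),\qquad
 \lambda=\sigma_3-\frac{\rmd r}{C},\qquad \mu=\rme^{-\delta/2}\sigma_1+\rmi\,\rme^{\delta/2}\sigma_2 .
\end{equation}
The vector dual to $\lambda$ is $k=\partial_r+C^{-1}e_3$. It is null and geodesic, with affine parameter $r$, and it twists because $\lambda\wedge\rmd\lambda\ne0$. On each slice, $(\lambda,\mu)$ is one of Cartan's homogeneous CR structures \cite{Car}, and it is the standard sphere exactly when $\delta=0$. The twist of $k$ has magnitude $1/(2B)$, and its shear has magnitude $\sqrt E/(2BC)$, where
\[
 E=\delta'^2+4B^2\sinh^2\delta .
\]

With $m=\ln B$ and $z=\ln C$, the equations (\ref{evol}) become
\begin{align*}
 m''&=C^2-2BC\cosh\delta+2\Lambda B^2C,\\
 z''&=4B^2\sinh^2\delta-C^2+2\Lambda B^2C,\\
 \delta''&=-2B\sinh\delta\,(2B\cosh\delta-C).
\end{align*}
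Subtracting (\ref{con}) from twice the first of these gives $2m''-m'^2-2m'z'=C^2-E$. Since $b_r=m'/(2bC)$, this is the equation (\ref{intro}). Since $(m+z)'=Y_r$, the sum of the first two gives
\begin{equation}\label{Yeq}
 Y_{rr}=4\Lambda b^2-2\cosh\delta+\frac{4b^2\sinh^2\delta}{C}.
\end{equation}
Finally, $E$ vanishes either everywhere or nowhere. In the latter case we define a continuous phase $\Theta$ by $\delta'=\sqrt E\cos\Theta$ and $2B\sinh\delta=\sqrt E\sin\Theta$. The equation for $\delta$ then yields
\begin{align}
 (\ln E)_r&=\frac{\sin2\Theta}{b^2}+\frac{4b_r}{b}\sin^2\Theta,\label{Eeq}\\
 \Theta_r&=\frac{2\cosh\delta}{C}+\frac{b_r}{b}\sin2\Theta-\frac{\sin^2\Theta}{b^2}.\label{Theq}
\end{align}
Note that (\ref{Eeq}) contains no inverse power of $C$. Where $C$ is small, the CR structure oscillates rapidly while $E$ hardly changes.

\section{Shearfree solutions}

When $E\equiv0$, the metric (\ref{null}) is a lift of the CR sphere and belongs to the Taub--NUT--de Sitter family. By (\ref{intro}) the function $b$ is strictly convex, so none of these solutions is periodic. We need those for which $Y$ has a double zero. Setting $\Lambda=1$, they are given by
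\begin{equation}\label{hat}
 \hat b^2=(1-\kappa r)^2+\frac{r^2}{4},\qquad
 \hat Y=\frac{r^2}{3}\left[(1-\kappa r)(3-\kappa r)+\frac{r^2}{4}\right],
\end{equation}
with a real parameter $\kappa$. One checks directly that
\begin{equation}\label{hateq}
 \hat b_{rr}=\frac1{4\hat b^3},\qquad \hat Y_{rr}=4\hat b^2-2,\qquad
 \hat b(0)=1,\quad \hat b_r(0)=-\kappa,\quad \hat Y(0)=\hat Y_r(0)=0 .
\end{equation}
Write $\alpha=\kappa^2+\frac14$. The minimum of $\hat b$ lies at $r_\kappa=\kappa/\alpha$, and there
\begin{equation}\label{sign}
 \hat Y_r(r_\kappa)=\frac{\kappa\,(3-4\kappa^2)}{6\alpha^2}.
\end{equation}
So $r_\kappa$ is a mirror point when $\kappa=\sqrt3/2$. For this value,
\begin{equation}\label{homo}
 \hat b^2=1-\sqrt3\,r+r^2,\qquad \hat Y=\tfrac13r^2(\sqrt3-r)^2 ,
\end{equation}
and the solution runs from one degenerate horizon to another.

From now on we take $\frac34\le\kappa\le1$. The expression (\ref{sign}) is positive at the left end of this interval and negative at the right end, and $\frac45\le r_\kappa\le\frac{12}{13}$. For $0\le r\le1$ we have
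\begin{equation}\label{hatbounds}
 \tfrac15\le\hat b^2\le1,\qquad |\hat b_r|\le\tfrac{\sqrt5}{2},\qquad \hat Y\ge\tfrac1{48}r^2 .
\end{equation}
The first two bounds follow from the convexity of $\hat b^2$ and the identity $\hat b_r^2+1/(4\hat b^2)=\alpha$. For the third, the bracket in (\ref{hat}) is at least $\frac54$ when $r\le\frac12$, and at least $\frac1{16}$ when $r\ge\frac12$.

\section{Deformation of a shearfree solution into periodic ones}

We keep $\Lambda=1$, and replace the horizon at $r=0$ by a mirror point of type $(12)$ at which $C$ is small. For small $h>0$, prescribe at $r=0$
\begin{equation}\label{data}
 \begin{gathered}
 C=h^2,\qquad \delta=0,\qquad b_r=C_r=0,\qquad \delta'=\sqrt{16\kappa h^3/\pi},\\
 B=\tfrac12\left(1+\sqrt{1-h^2-16\kappa h/\pi}\right).
 \end{gathered}
\end{equation}
The value of $B$ is chosen to solve (\ref{con}), which here reads $4B^2-4B+C+E/C=0$. We take $\Theta(0)=0$. The size of $\delta'$ is chosen so that the shear term in (\ref{intro}) lowers $b_r$ from $0$ to about $-\kappa$ within a distance of order $h$. The profile of this pulse is
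\[
 \chi(y)=\frac4\pi\int_0^y\frac{\rmd u}{(1+u^2)^2},\qquad 0\le1-\chi(y)=O\big((1+y)^{-3}\big).
\]
After the pulse the solution follows (\ref{hat}), as the next theorem shows. Its proof is given in Appendix A.

\medskip\noindent\textbf{Theorem 1} There is $h_0>0$ such that, for $0<h\le h_0$ and $\frac34\le\kappa\le1$, the solution with data (\ref{data}) exists on $0\le r\le1$ and satisfies
\begin{gather*}
 b=\hat b+O(h),\qquad b_r=\hat b_r+\kappa\big(1-\chi(r/h)\big)+O(h),\qquad E=O(h^3),\\
 Y=h^2+\hat Y+O\big(h(h^2+r^2)\big),\qquad Y_r=\hat Y_r+O(h).
\end{gather*}
The implied constants are independent of $h$, $\kappa$ and $r$.

\medskip
We now adjust the two parameters so as to produce a second mirror point. The tool is the Poincar\'e--Miranda theorem \cite{Kulpa}. It states that two continuous functions on a closed rectangle have a common zero if the first is $\le0$ on one side and $\ge0$ on the opposite side, and the second behaves likewise on the other pair of sides.

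\medskip\noindent\textbf{Theorem 2} For every sufficiently large integer $n$ there are parameters $(h_n,\kappa_n)$ for which the solution with data (\ref{data}) is periodic. As $n\to\infty$ we have $h_n\to0$, $\kappa_n\to\sqrt3/2$ and $\max V/\min V\to\infty$.

\emph{Proof:} We decrease $h_0$ whenever necessary. On $\frac12\le r\le1$, Theorem 1 gives $b_r=\hat b_r+O(h)$ and $E/C^2=O(h^3)$. So $b_r$ changes sign on this interval, and $b_{rr}$ is bounded below by a positive constant. Hence $b_r$ has a unique zero $R=r_\kappa+O(h)$ there, which depends continuously on $(h,\kappa)$. Define the continuous functions
\[
 G(h,\kappa)=Y_r(R),\qquad \Phi(h,\kappa)=\Theta(R).
\]
By (\ref{sign}),
\begin{equation}\label{G}
 G=\frac{\kappa\,(3-4\kappa^2)}{6\alpha^2}+O(h).
\end{equation}
Thus $G(h,\frac34)>0>G(h,1)$ for all $h\le h_0$.

The last two terms of (\ref{Theq}) are uniformly bounded. The first is positive, and $C=O(h^2)$ on $0\le r\le h$. Therefore $\Phi\ge c_1/h-c_2$, with positive constants $c_1$ and $c_2$.

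Let $n\pi$ exceed the maximum of $\Phi(h_0,\cdot)$, and choose $h_*<h_0$ with $c_1/h_*-c_2>n\pi$. On the rectangle $[h_*,h_0]\times[\frac34,1]$, the Poincar\'e--Miranda theorem gives a point $(h_n,\kappa_n)$ with $G=0$ and $\Phi=n\pi$. For this solution $b_r=Y_r=\delta=0$ at $r=R$. This is a mirror point of type $(12)$, so the solution is periodic by Proposition 2.

Since $\Phi$ is bounded when $h$ is bounded away from zero, $h_n\to0$. Then (\ref{G}) gives $\kappa_n\to\sqrt3/2$. Finally, $V=b\sqrt Y$ is $O(h_n)$ at $r=0$ and is bounded away from zero at $r=R$. This completes the proof.

\section{A periodic solution with threefold symmetry}

The solutions above lie close to the shearfree family. There is also one that treats the three axes alike, and it can be found without a small parameter. This time we let $\Lambda$ vary.

\medskip\noindent\textbf{Theorem 3} For some $\Lambda\in(0,\frac12)$ and $T>0$, the system (\ref{evol}), (\ref{con}) has a solution on $\mathbb R$ with $x'(0)=(-v,v,0)$, $v>0$, and
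\[
 (x_1,x_2,x_3)(\tau+2T)=(x_2,x_3,x_1)(\tau).
\]

\emph{Proof:} For $(\Lambda,\eta)\in[0,\frac12]\times[0,1]$ take the initial data
\begin{gather*}
 A_1=A_2=1,\qquad A_3=c=1+\eta\,(3-4\Lambda),\\
 x'=(-v,v,0),\qquad v=\sqrt{c\,(1-\eta)(3-4\Lambda)} .
\end{gather*}
They satisfy (\ref{con}) and form a mirror point of type $(12)$. Put $p=x_2-x_1$, $q=x_3-x_2$, $s=x_1+x_2+x_3$ and $w=2\Lambda V^{2/3}$. From (\ref{evol}) we find
\begin{gather}
 p''=-2(A_2-A_1)(A_1+A_2-A_3),\qquad q''=-2(A_3-A_2)(A_2+A_3-A_1),\label{pq}\\
 (p+q)''=-2(A_3-A_1)(A_1+A_3-A_2),\label{sum}\\
 s''=U+6\Lambda V^2\ge3V^{4/3}(w-1).\label{s}
\end{gather}
The inequality is $U\ge-3V^{4/3}$. It follows from Schur's inequality $\sum y_i^3+3y_1y_2y_3\ge\sum_{i<j}y_iy_j(y_i+y_j)$, with $y_i=A_i^{2/3}$, and the inequality of the means. When $\Lambda=0$, (\ref{con}) also gives
\begin{equation}\label{ray}
 \left(\frac{s'}{V}\right)'=-\frac1{2V}\sum_ix_i'^2 .
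\end{equation}
Initially $q\ge0$, $s'=0$ and $w\le4^{1/3}<2$. We follow the solution up to the first time $T\ge0$ at which $q=0$ or $w=2$. Note that $T=0$ exactly when $\eta=0$.

\emph{Step 1 (Ordering).} We claim that $p\ge0$ up to time $T$. If $\eta=1$, then $p\equiv0$. Let $0<\eta<1$, and suppose that $p$ first returns to zero at $\tau_1\le T$. On $(0,\tau_1)$ we have $A_1<A_2<A_3$, and so
\[
 \frac{A_3-A_2}{q}>A_2>\frac{A_2-A_1}{p}>0,\qquad A_2+A_3-A_1>|A_1+A_2-A_3| .
\]
By (\ref{pq}), the Wronskian $p'q-pq'$ is increasing there. It is positive at $0$, whereas at $\tau_1$ it equals $p'q\le0$. This contradiction proves the claim.

\emph{Step 2 (The stopping time).} By Step 1, $q$ is strictly concave before time $T$, and $q'(0)=-v\le0$. So $q$ cannot stay positive forever. Nor can the solution blow up before it is stopped. Indeed $s$ is bounded above, by $w\le2$ if $\Lambda>0$ and by (\ref{ray}) if $\Lambda=0$. The functions $q$ and $p+q$ are concave, by (\ref{pq}) and (\ref{sum}). Hence $3x_3=s+q+(p+q)$ is bounded above on finite intervals, and so all $A_i$ and $x_i''$ are bounded. Thus $T$ is finite and is attained.

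We have $q'(T)<0$, by concavity if $\eta>0$ and because $v>0$ if $\eta=0$. If $w(T)=2$, then $s'(T)\ge0$, while $s''(T)>0$ by (\ref{s}). Since $s$ is smaller at earlier times, $s'(T)>0$. Both stopping conditions are therefore met transversally, so $T$ is continuous in $(\Lambda,\eta)$.

\emph{Step 3 (The four sides).} Consider the continuous functions $F_1=x_1'(T)$ and $F_2=s'(T)$. For $\eta=0$ we have $F_1=-v<0$ and $F_2=0$. For $\eta=1$ the solution is shearfree, so (\ref{intro}) gives $F_1>0$. For $\Lambda=0$ and $\eta>0$, (\ref{ray}) gives $F_2<0$. For $\Lambda=\frac12$ and $\eta>0$ we start with $w>1$, and (\ref{s}) gives $F_2>0$.

By the Poincar\'e--Miranda theorem $F_1$ and $F_2$ have a common zero, and these signs place it in the interior of the rectangle. There $s'(T)=0$, so $w(T)\ne2$ and hence $q(T)=0$. Thus $T$ is a mirror point of type $(23)$, and (\ref{shift}) gives the stated relation.

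\section{Curvature invariants and inequivalence}

It remains to show that the time dependence of these metrics is not an effect of the coordinates, and that they differ from one another. In Theorems 2 and 3 the three velocities $x_i'(0)$ are distinct, and this is all that we need.

\medskip\noindent\textbf{Proposition 3} Let (\ref{metric}) be a periodic solution for which the $x_i'(0)$ are distinct. Then:
\begin{itemize}
\item[(i)] it is globally hyperbolic and geodesically complete;
\item[(ii)] it is of Petrov type I, except for a discrete set of values of $t$;
\item[(iii)] every Killing vector, on any open set, is tangent to the slices $t=\mathrm{const}$;
\item[(iv)] $\max V/\min V$ takes the same value for any two such solutions that have isometric open subsets.
\end{itemize}

\emph{Proof:} (i) The $A_i$ are bounded above and below, so the slices are Cauchy surfaces. Along a geodesic with tangent $u$, put $p_i=\mathbf g(u,e_i)$. The three conserved momenta of the $SU(2)$ action are obtained from the $p_i$ by a rotation, so $\sum p_i^2$ is constant. Hence $u(t)^2=\sum p_i^2/A_i-\mathbf g(u,u)$ is bounded too. The tangent stays in a compact subset of the tangent bundle of the quotient $S^1\times S^3$, and so the geodesic is complete.

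(ii) The automorphisms of $SU(2)$ that reverse two of the $\sigma_i$ are isometries. They force the self-dual Weyl operator to be diagonal in the basis associated with the frame $(\partial_t,e_i/a_i)$. Its eigenvalues $Q_i(t)$ are analytic. Up to a common constant factor, their real parts are the electric components
\[
 \mathrm{Re}\,Q_i=\frac{\ddot a_i}{a_i}-\frac\Lambda3 .
\]
If $Q_i\equiv Q_j$ with $i\ne j$, then $a_i^2\,\rmd(a_j/a_i)/\rmd t$ is constant. The constant is zero by periodicity, which contradicts $x_i'(0)\ne x_j'(0)$. So the eigenvalues are distinct outside a discrete set.

(iii) The symmetric functions of the $Q_i$ are scalar invariants. If they were all constant, each $\ddot a_i/a_i$ would be constant. A positive periodic function with this property is itself constant, again a contradiction. So some invariant is a non-constant analytic function of $t$. A Killing vector annihilates this function, and therefore annihilates $t$.

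(iv) By (iii), the local Killing vectors span exactly the tangent spaces of the slices. A local isometry therefore preserves the slices, and takes $t$ to $\pm t+\mathrm{const}$. It also preserves their mean curvature $\dot V/V$, up to the same sign. So the two functions $V$ agree on an interval, up to a constant factor and this change of $t$. By analyticity they agree in this sense everywhere.

\medskip
Passing to a subsequence in Theorem 2 along which $\max V/\min V$ strictly increases, and rescaling, we obtain our main result.

\medskip\noindent\textbf{Theorem 4} For every $\Lambda>0$ there are infinitely many real-analytic, geodesically complete, time-periodic solutions of $R_{ab}=\Lambda g_{ab}$ on $\mathbb R\times S^3$, no two of them locally isometric. They are of Petrov type I on a dense open set, and none has a timelike or null Killing vector on any open set.

\section{Closed Einstein spaces}

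Identifying $t$ modulo its period gives closed Einstein spaces with $\Lambda>0$. To reach the other sign we change the real form of the group. Let $\tilde\sigma_i$ be left-invariant forms on $PSL(2,\mathbb R)$ with
\[
 \rmd\tilde\sigma_1=\tilde\sigma_2\wedge\tilde\sigma_3,\qquad
 \rmd\tilde\sigma_2=\tilde\sigma_3\wedge\tilde\sigma_1,\qquad
 \rmd\tilde\sigma_3=-\tilde\sigma_1\wedge\tilde\sigma_2 .
\]
For a closed oriented hyperbolic surface $\Sigma=\Gamma\backslash\mathbb H^2$, they descend to the unit tangent bundle $T^1\Sigma=\Gamma\backslash PSL(2,\mathbb R)$.

\medskip\noindent\textbf{Theorem 5} The manifold $S^1\times S^3$ for every $\Lambda>0$, and the manifold $S^1\times T^1\Sigma$ for every $\Lambda<0$, carry infinitely many real-analytic Lorentzian metrics with $R_{ab}=\Lambda g_{ab}$, no two of them locally isometric.

\emph{Proof:} The first case follows from Theorem 4. For the second, take one of those solutions with cosmological constant $|\Lambda|$, and define
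\begin{equation}\label{neg}
 \tilde{\mathbf g}=\rmd t^2+A_1\tilde\sigma_1^2+A_2\tilde\sigma_2^2-A_3\tilde\sigma_3^2 .
\end{equation}
This is a Lorentzian metric on $S^1\times T^1\Sigma$. The complex forms $(\rmi\tilde\sigma_1,\rmi\tilde\sigma_2,\tilde\sigma_3)$ obey the structure equations of the $\sigma_i$, and substituting them into (\ref{metric}) gives $-\tilde{\mathbf g}$. The curvature is computed from the structure equations and the functions $A_i$ alone, by formulas that hold equally for complex coframes. So the Ricci tensor of $-\tilde{\mathbf g}$ is $|\Lambda|(-\tilde{\mathbf g})$. A metric and its negative have the same Ricci tensor, and hence $\tilde R_{ab}=-|\Lambda|\tilde g_{ab}$.

For the same reason the Weyl eigenvalues of $\tilde{\mathbf g}$ are the $Q_i$, up to sign and complex conjugation. The proofs of parts (ii)--(iv) of Proposition 3 therefore apply to (\ref{neg}), and the metrics are locally inequivalent.

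\section{Conclusions}

We have shown that the rigidity of time-periodic vacuum universes for $\Lambda\le0$ has no counterpart for $\Lambda>0$, not even a local one. With $\Lambda=1$, the metrics of Theorem 2 are
\[
 \mathbf g=b^2\left(\rme^{-\delta}\sigma_1^2+\rme^{\delta}\sigma_2^2\right)+C\sigma_3^2-\frac{\rmd r^2}{C},
\]
with $b$, $C$ and $\delta$ periodic in $r$. For large $n$, each period shadows the shearfree solution (\ref{homo}), while the CR structure makes $n$ small oscillations about the sphere. The twist increases $b_r$ during most of the period, and the shear restores it where $C$ is smallest. The Weyl invariants are periodic and non-constant, so these universes neither recollapse nor approach de Sitter space. The same functions give, through (\ref{neg}), closed Einstein spaces with negative cosmological constant.

We have not found any of the solutions in closed form, and the existence proofs give no uniqueness. Nor do we claim stability, so the results do not conflict with the cosmic no-hair conjecture, which concerns generic data. It would be interesting to describe the whole set of Bianchi IX solutions that remain bounded for all time.

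\appendix

\section{Proof of Theorem 1}

All implied constants below are independent of $h$, $\kappa$ and $r$. At $r=0$ we have $b=1+O(h)$, $Y=h^2+O(h^3)$ and $b_r=Y_r=0$. Let $I$ be the largest subinterval of $[0,1]$, starting at $0$, on which the solution exists and satisfies
\begin{equation}\label{boot}
 \tfrac13\le b\le2,\qquad |b_r|\le3,\qquad Y\ge\tfrac1{100}(h^2+r^2).
\end{equation}
For small $h$ these inequalities are strict at $r=0$. We first prove the estimates on $I$.

By (\ref{Eeq}) and (\ref{boot}), $|(\ln E)_r|\le45$. Therefore
\begin{equation}\label{Eest}
 E=\frac{16\kappa h^3}{\pi}\big(1+O(r)\big)=O(h^3).
\end{equation}
It follows that $\sinh^2\delta=O(h^3)$. Since $C=Y/b^2\ge h^2/400$, the equation (\ref{Yeq}) gives
\begin{equation}\label{Yest}
 Y_{rr}=4b^2-2+O(h).
\end{equation}
By (\ref{boot}) we have $b=1+O(h+r)$. Integrating (\ref{Yest}) twice then gives
\[
 Y=(h^2+r^2)\big(1+O(h+r)\big).
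\]
Together with the lower bound on $Y$ in (\ref{boot}) and with (\ref{Eest}), this determines the shear term of (\ref{intro}):
\[
 \frac{E}{4b^3C^2}=\frac{Eb}{4Y^2}=\frac{4\kappa}{\pi}\,\frac{h^3}{(h^2+r^2)^2}\big(1+O(h+r)\big).
\]
The integral of the error term is $O(h)$, because
\[
 \int_0^\infty\frac{h^3(h+r)}{(h^2+r^2)^2}\,\rmd r=h\int_0^\infty\frac{1+y}{(1+y^2)^2}\,\rmd y .
\]
Integrating (\ref{intro}) once, we obtain
\begin{equation}\label{br}
 b_r=-\kappa\,\chi(r/h)+\int_0^r\frac{\rmd u}{4b(u)^3}+O(h).
\end{equation}
The function $1-\chi$ is integrable on $[0,\infty)$, so a second integration gives
\[
 b=1-\kappa r+\int_0^r\frac{r-u}{4b(u)^3}\,\rmd u+O(h).
\]
By (\ref{hateq}), $\hat b$ satisfies the same equation without the error term. Both functions are at least $\frac13$, so Gronwall's inequality gives $b=\hat b+O(h)$. Inserting this in (\ref{br}) gives the stated estimate for $b_r$. Inserting it in (\ref{Yest}) gives $(Y-\hat Y)_{rr}=O(h)$, and hence the estimates for $Y_r$ and $Y$.

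It remains to show that $I=[0,1]$. The estimates just proved, together with (\ref{hatbounds}), give on $I$
\begin{gather*}
 \tfrac1{\sqrt5}-O(h)\le b\le1+O(h),\qquad |b_r|\le1+\tfrac{\sqrt5}2+O(h),\\
 Y\ge\left(\tfrac1{48}-O(h)\right)(h^2+r^2).
\end{gather*}
For small $h$ these improve (\ref{boot}) by a definite margin. For fixed $h$ they also confine $(x_i,x_i')$ to a compact set, since $m'=2Yb_r/b$, $(m+z)'=Y_r$ and $\delta'^2\le E$. The system (\ref{evol}), written with $r$ as independent variable, is smooth on that set. So $I$ is both open and closed in $[0,1]$, which completes the proof.

\section{A locally stationary example}

We record the example mentioned in the Introduction, to explain why part (iii) of Proposition 3 matters. For $\Lambda>0$ the ultracold limit of the Kerr--de Sitter metric \cite{BM} can be written as
\[
 \frac{\rmd y^2}{F}+F\,(\rmd\psi+2t\,\rmd x)^2+(1+y^2)(\rmd x^2-\rmd t^2),\qquad
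 F=\frac{\Lambda\,(3-6y^2-y^4)}{3(1+y^2)} .
\]
Here $y$ runs between the two real zeros $\pm y_0$ of $F$. If $\psi$ has period $\Delta=4\pi/|F_y(y_0)|$, then $(y,\psi)$ cover a smooth 2-sphere. Give $x$ a period $L$. The map $(t,\psi)\mapsto(t+\ell,\psi-2\ell x)$ is then an isometry whenever $2\ell L/\Delta$ is an integer. This yields a time-periodic universe with slices $S^2\times S^1$, and a closed quotient with $\Lambda>0$. However, the local Killing vector $\partial_t-2(x-x_0)\partial_\psi$ is timelike near $x=x_0$, for any $x_0$, so the example has no local dynamics.

\begin{thebibliography}{99}
\bibitem{Pap} Papapetrou A 1957 \emph{Ann. Phys. (Leipzig)} \textbf{20} 399
\bibitem{GS} Gibbons G W and Stewart J M 1984 Absence of asymptotically flat solutions of Einstein's equations which are periodic and empty near infinity, in \emph{Classical General Relativity} (Cambridge University Press)
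\bibitem{BST} Bi\v c\'ak J, Scholtz M and Tod P 2010 \emph{Class. Quantum Grav.} \textbf{27} 055007
\bibitem{AS} Alexakis S and Schlue V 2018 \emph{J. Differential Geom.} \textbf{108} 1
\bibitem{DHS} Dias O J C, Horowitz G T and Santos J E 2012 \emph{Class. Quantum Grav.} \textbf{29} 194002
\bibitem{Gal} Galloway G J 1984 Splitting theorems for spatially closed space-times \emph{Commun. Math. Phys.} \textbf{96} 423
\bibitem{Avez} Avez A 1963 \emph{Ann. Inst. Fourier} \textbf{13}(2) 105
\bibitem{Tip} Tipler F J 1979 \emph{Nature} \textbf{280} 203
\bibitem{Wald} Wald R M 1983 \emph{Phys. Rev.} D \textbf{28} 2118
\bibitem{OSS} de Oliveira H P, Soares I D and Stuchi T J 1997 \emph{Phys. Rev.} D \textbf{56} 730
\bibitem{BL} Bramberger S F and Lehners J-L 2019 \emph{Phys. Rev.} D \textbf{99} 123523
\bibitem{BM} Booth I S and Mann R B 1999 \emph{Nucl. Phys.} B \textbf{539} 267
\bibitem{Kul} Kulkarni R S 1981 \emph{Adv. Math.} \textbf{40} 10
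\bibitem{ZF} Zhang X and Finley D 2012 Lower-order ODEs to determine new twisting type N Einstein spaces via CR geometry \emph{Class. Quantum Grav.} \textbf{29} 065010
\bibitem{HLN} Hill C D, Lewandowski J and Nurowski P 2008 \emph{Indiana Univ. Math. J.} \textbf{57} 3131
\bibitem{BH} Brill D R and Hartle J B 1964 \emph{Phys. Rev.} \textbf{135} B271
\bibitem{Isa} Isaacson R A 1968 \emph{Phys. Rev.} \textbf{166} 1272
\bibitem{LR} Luk J and Rodnianski I 2020 High-frequency limits and null dust shell solutions to the Einstein equations, arXiv:2009.08968
\bibitem{Dev} Devaney R L 1977 \emph{Indiana Univ. Math. J.} \textbf{26} 247
\bibitem{SKMHH} Stephani H, Kramer D, MacCallum M, Hoenselaers C and Herlt E 2003 \emph{Exact Solutions of Einstein's Field Equations} 2nd edn (Cambridge University Press)
\bibitem{BKL} Belinskii V A, Khalatnikov I M and Lifshitz E M 1970 \emph{Adv. Phys.} \textbf{19} 525
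\bibitem{Car} Cartan \'E 1932 \emph{Ann. Mat. Pura Appl.} \textbf{11} 17
\bibitem{Kulpa} Kulpa W 1997 The Poincar\'e--Miranda theorem \emph{Amer. Math. Monthly} \textbf{104} 545
\end{thebibliography}

\end{document}
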